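\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\hs}{{\rm HS}}
\newcommand{\op}{{\rm op}}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\begin{document}

\title{Dense subsets of the Hamming cube contain\\
    almost isometric cubes\\ of nearly square-root dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
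\maketitle

\begin{abstract}
    We prove that every subset of density~$\delta$ of the
    $N$-dimensional Hamming cube contains a $(1+\e)$-bi-Lipschitz
    copy of the $k$-dimensional cube as soon as
    $N\geq 144\,\e^{-2}k^2\log(k/\delta)$. The previous bound, due
    to Karamanlis and Kravaris, was cubic in~$k$. Our result follows
    from a selection theorem: if each vertex of a graph of maximum
    degree~$\Delta$ is assigned a subset of the $N$-cube of
    density~$\delta$, then one can choose a point from each subset
    so that adjacent vertices receive points at distance at most
    $2\sqrt{N\log(\Delta/\delta)}$, however large the graph may be.
    We complement the embedding theorem by a lower bound of order
    $k^2/\log k$, valid for every fixed distortion. Thus the
    dimension needed to force a bi-Lipschitz $k$-cube is
    $k^{2+o(1)}$. This determines the growth exponent, which had
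    been conjectured to be~$1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Metric Ramsey theory asks which structures must appear, up to a
bounded distortion of distances, inside every sufficiently large
metric space of a given kind~\cite{BFM,BLMN}. Hamming cubes have two
roles in this subject. As host spaces they are the basic examples of
concentration of measure. As embedded spaces they are the obstruction
to nonlinear type~\cite{E,BMW}, so that a set containing a large cube
is far from being Euclidean. Here we let them play both roles, and we
study the \emph{cubes that are forced by density inside a larger
cube}.

Let $\Emb(K,\delta,k)$ be the least~$N$ such that each subset of the
$N$-cube of density at least~$\delta$ contains a copy of the $k$-cube
with distortion at most~$K$. The copy may be at any scale; see
Definition~\ref{def:emb}. This quantity was introduced by Karamanlis
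and Kravaris~\cite{KK}, who proved that
\[
    \Emb(1+\e,\delta,k) = O\big(\e^{-2}k^3\log(2/\delta)\big).
\]
They raised the problem of finding the correct power of~$k$, and
conjectured \cite[Conjecture~10.2]{KK} that for fixed $\e$
and~$\delta$ the ratio $\log\Emb(1+\e,\delta,k)/\log k$ tends to~$1$.
The case of distortion exactly~$1$, which is also treated
in~\cite{KK}, is of a different nature and will not concern us.

We show that the correct power is~$2$. Our main result
(Theorem~\ref{thm:upper}) is the estimate
\begin{equation}\label{eqn:introupper}
    \Emb(1+\e,\delta,k)
    \leq \big\lceil 144\,\e^{-2}k^2\log(k/\delta)\big\rceil,
\end{equation}
valid for all $k\geq2$ and $\e,\delta\in(0,1]$.

Why is $k^3$ a natural barrier? Place a $k$-cube with edges of length
about $N/k$ at random in the $N$-cube, and move each of its vertices
to a nearest point of the dense set~$D$. A typical vertex moves by
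$O(\sqrt N)$. However, there are $2^k$ vertices, and the worst of
them may have to move by about $\sqrt{kN}$. This is small compared
with $N/k$ only when $N$ is large compared with~$k^3$. To do better
one has to allow some vertices to move much further than the length
of an edge, and to arrange that their neighbors move with them.

The tool that makes this possible is a selection theorem for
arbitrary graphs (Theorem~\ref{thm:selection}). Suppose each
vertex~$v$ of a finite graph of maximum degree~$\Delta$ is assigned a
subset $D_v$ of the $N$-cube of density at least~$\delta$. No
relation between these sets is assumed. Then there are points
$g(v)\in D_v$ such that
\begin{equation}\label{eqn:introselection}
    d(g(u),g(v))
    \leq \sqrt{2N\log\Delta}+\sqrt{2N\log(1/\delta)}
    \qquad\text{for every edge $uv$}.
\end{equation}
For a single edge this is the classical concentration inequality. A
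union bound would give~\eqref{eqn:introselection}, up to constants,
with the number of vertices in place of~$\Delta$. The point is that
only the degree matters, and Example~\ref{exa:star} shows that the
dependence on the degree has the right order. For the $k$-cube we
thereby replace $2^k$ by~$k$, which leads to~\eqref{eqn:introupper}.

We describe the proof of~\eqref{eqn:introselection} and the earlier
ideas that enter into it. Each probability measure on a set of
auxiliary ``seeds'' determines a rule that converts a random seed
into a uniformly distributed point of the cube, by comparing
successive coordinates with their conditional medians. This is a
discrete form of the map of Knothe and Rosenblatt~\cite{Kn,Ro}.
Marton's entropy argument~\cite{Ma} shows that the rule changes
little when the measure changes little. Now imagine an adversary who
announces a distribution on pairs consisting of an edge and a seed.
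If every vertex adopts the rule of the measure that it sees on its
own edges, then~\eqref{eqn:introselection} holds on average under the
announced distribution. A fixed point theorem then produces a
distribution whose rules work for \emph{every} edge and seed. This
last step is the device behind Levin's neutral measure in algorithmic
randomness~\cite{Le} and behind defensive forecasting~\cite{VTS}.
Fixed point methods have also been used to find transversals under
local constraints, notably by Aharoni and Haxell~\cite{AH}.

To see that the exponent in~\eqref{eqn:introupper} cannot be lowered,
we prove in Theorem~\ref{thm:lower} that
$\Emb(K,\delta,k)\geq c(K)\,k^2/\log k$ for every $K\geq1$, every
$\delta<1$ and all large~$k$. In particular the conjectured exponent
is not the true one. Our two bounds differ by a factor of order
$\log^2k$, and we do not determine the correct power of the
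logarithm, nor the optimal dependence on $\e$ and~$\delta$.

In Section~\ref{sec:rounding} we fix notation, recall the
concentration and fixed point results that we need, and study the
median rule. Section~\ref{sec:selection} contains the selection
theorem, and in Section~\ref{sec:upper} we apply it to find cubes in
dense sets. The lower bound is proved in Section~\ref{sec:lower},
which can be read independently of Sections~\ref{sec:selection}
and~\ref{sec:upper}.

\section{Hamming cubes and median rounding}
\label{sec:rounding}

We write $Q_N=\{-1,1\}^N$, and we denote by $d(x,y)$ the number of
coordinates in which $x$ and~$y$ differ. The \emph{density} of a set
$D\subset Q_N$ is $2^{-N}|D|$. Logarithms are natural.

\begin{defn}\label{def:emb}
    A map $f:Q_k\to Q_N$ has \emph{distortion at most~$K$} if there
    is a number $L>0$ such that
    \begin{equation}\label{eqn:distortion}
        \frac{L}{K}\,d(x,y)\leq d(f(x),f(y))\leq L\,d(x,y)
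        \qquad\text{for all $x,y\in Q_k$}.
    \end{equation}
    We denote by $\Emb(K,\delta,k)$ the least~$N$ such that every
    $D\subset Q_N$ of density at least~$\delta$ contains the image
    of such a map.
\end{defn}

The next two propositions are well known. We include the short
deductions.

\begin{prop}\label{prop:concentration}
    If $D\subset Q_N$ has density at least $\delta>0$ and $Z$ is
    uniformly distributed in~$Q_N$, then
    $\E\,d(Z,D)\leq\sqrt{(N/2)\log(1/\delta)}$.
\end{prop}

\begin{proof}
Let $m=\E\,d(Z,D)$. The bounded differences inequality
\cite[Section~6.1]{BLM} gives
$\E\exp(\lambda(m-d(Z,D)))\leq\exp(\lambda^2N/8)$. The left-hand side
is at least $\delta e^{\lambda m}$. Take $\lambda=4m/N$.
\end{proof}

\begin{prop}[\cite{KKM,Fan}]\label{prop:fan}
    Let $\Sigma$ be the simplex of probability measures on a finite
    set~$A$. For each $a\in A$ let $\pi\mapsto c_\pi(a)$ be a
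    continuous real function on~$\Sigma$, and suppose that
    \[
        \sum_{a\in A}\pi(a)\,c_\pi(a)\leq B
        \qquad\text{for every $\pi\in\Sigma$}.
    \]
    Then there is a $\pi\in\Sigma$ such that $c_\pi(a)\leq B$ for
    every $a\in A$.
\end{prop}

\begin{proof}
The sets $F_a=\{\pi\in\Sigma: c_\pi(a)\leq B\}$ are closed. By
hypothesis, each~$\pi$ lies in $F_a$ for some~$a$ in the support
of~$\pi$. The Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM}
states that closed sets with this property have a common point.
\end{proof}

Let $n$ be a positive integer and let $\Om=\{1,\ldots,n\}^N$. We call
the elements of~$\Om$ \emph{seeds}, and we write
$\om_{<j}=(\om_1,\ldots,\om_{j-1})$. A probability measure is
\emph{positive} if it gives positive mass to every point. The
relative entropy of two positive probability measures is
$H(\nu\,|\,\mu)=\sum_\om\nu(\om)\log(\nu(\om)/\mu(\om))$.

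\begin{defn}\label{def:rounding}
    Let $\mu$ be a positive probability measure on~$\Om$. Given
    $\om\in\Om$ and $1\leq j\leq N$, let $F(t)$ be the conditional
    $\mu$-probability that the $j$th coordinate is at most~$t$,
    given that the preceding coordinates equal~$\om_{<j}$. Set
    \[
        q_j^\mu(\om)
        :=\min\Big\{1,\ \max\Big\{0,\
          \frac{1/2-F(\om_j-1)}{F(\om_j)-F(\om_j-1)}\Big\}\Big\}.
    \]
    Let $U=(U_1,\ldots,U_N)$ be uniformly distributed in $(0,1)^N$.
    The \emph{median rounding} $Z^\mu(\om,U)$ is the point of~$Q_N$
    whose $j$th coordinate is $1$ if $U_j\leq q_j^\mu(\om)$, and is
    $-1$ otherwise.
\end{defn}

Observe that $q_j^\mu(\om)$ depends only on $\om_1,\ldots,\om_j$ and
is continuous in~$\mu$. The variable~$U$ serves only to split the
atom at the median. It is always taken to be independent of the seed.

\begin{prop}\label{prop:rounding}
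    Let $\mu$ and~$\nu$ be positive probability measures on~$\Om$.
    \begin{enumerate}
        \item[\textup{(i)}] For each $j$ and each $\om_{<j}$, there
            is at most one value of $\om_j$ for which
            $q_j^\mu(\om)\notin\{0,1\}$.

        \item[\textup{(ii)}] If $\om$ has law~$\mu$, then
            $Z^\mu(\om,U)$ is uniformly distributed in~$Q_N$.

        \item[\textup{(iii)}] We have
            \[
                \sum_{\om\in\Om}\nu(\om)\sum_{j=1}^N
                    |q_j^\mu(\om)-q_j^\nu(\om)|
                \leq\sqrt{(N/2)\,H(\nu\,|\,\mu)}.
            \]
    \end{enumerate}
\end{prop}

\begin{proof}
Fix $j$ and $\om_{<j}$, and regard $q_j^\mu$ and $q_j^\nu$ as
functions of $t=\om_j$. Let $\mu_j$ and~$\nu_j$ be the conditional
laws of the $j$th coordinate, and let $t_0$ be the least~$t$ with
$F(t)\geq1/2$. Then $q_j^\mu(t)=1$ for $t<t_0$ and $q_j^\mu(t)=0$ for
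$t>t_0$, which proves~(i). Moreover,
\begin{equation}\label{eqn:half}
    \int q_j^\mu\,d\mu_j=F(t_0-1)+\big(1/2-F(t_0-1)\big)=1/2.
\end{equation}
Thus, if $\om$ has law~$\mu$, the $j$th coordinate of $Z^\mu(\om,U)$
is an unbiased sign conditionally on $(\om_{<j},U_{<j})$. The earlier
coordinates are functions of $(\om_{<j},U_{<j})$, and (ii) follows.

For~(iii), note that each of $q_j^\mu$ and $q_j^\nu$ equals~$1$ to
the left of a single point and equals~$0$ to the right of it.
Consequently one of the two functions dominates the other.
Using~\eqref{eqn:half} for both measures, we obtain
\[
    \int|q_j^\mu-q_j^\nu|\,d\nu_j
    =\Big|\int q_j^\mu\,d\nu_j-\frac12\Big|
    =\Big|\int q_j^\mu\,d\nu_j-\int q_j^\mu\,d\mu_j\Big|
    \leq\sqrt{H(\nu_j\,|\,\mu_j)/2}.
\]
The last step is Pinsker's inequality, which applies since
$0\leq q_j^\mu\leq1$. Now average over $\om_{<j}$ with respect
to~$\nu$ and sum over~$j$. The Cauchy--Schwarz inequality and the
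chain rule $\sum_j\E_\nu H(\nu_j\,|\,\mu_j)=H(\nu\,|\,\mu)$
give~(iii).
\end{proof}

\section{Lipschitz selections from dense sets}
\label{sec:selection}

\begin{thm}\label{thm:selection}
    Let $G=(V,\Ed)$ be a finite graph in which every vertex has
    degree at most~$\Delta$, where $\Delta\geq1$. Let
    $0<\delta\leq1$, and for each $v\in V$ let $D_v\subset Q_N$ have
    density at least~$\delta$. Then there are points $g(v)\in D_v$
    such that for every edge $uv\in\Ed$,
    \[
        d(g(u),g(v))\leq B
        :=\sqrt{2N\log\Delta}+\sqrt{2N\log(1/\delta)}.
    \]
\end{thm}

We may assume that $G$ is nonempty and has no isolated vertices. Fix
an integer $n>N|V|$, and let $\Om=\{1,\ldots,n\}^N$. Given a positive
probability measure~$\pi$ on $\Ed\times\Om$, we define for each
edge~$e$ and each vertex~$v$
\[
    p_e:=\sum_{\om\in\Om}\pi(e,\om),\qquad
    \nu_e:=\frac{\pi(e,\cdot)}{p_e},\qquad
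    p_v:=\sum_{e\ni v}p_e,\qquad
    \mu_v:=\sum_{e\ni v}\frac{p_e}{p_v}\,\nu_e.
\]
Then $\nu_e$ and $\mu_v$ are positive probability measures on~$\Om$,
and $\sum_vp_v=2$. Write $Z_v=Z^{\mu_v}(\om,U)$, with the same $\om$
and~$U$ for all vertices. The \emph{cost} of the edge~$uv$ at the
seed~$\om$ is
\begin{equation}\label{eqn:cost}
    C_\pi(uv,\om)
    :=\E_U\big[\,d(Z_u,D_u)+d(Z_u,Z_v)+d(Z_v,D_v)\,\big].
\end{equation}
We have
\begin{equation}\label{eqn:middle}
    \E_U\,d(Z_u,Z_v)
    =\sum_{j=1}^N|q_j^{\mu_u}(\om)-q_j^{\mu_v}(\om)|,
\end{equation}
while $\E_U\,d(Z_v,D_v)$ is a polynomial in the numbers
$q_j^{\mu_v}(\om)$. Hence the cost is continuous in~$\pi$. The heart
of the proof is that the cost is small on average with respect to the
very measure that defines it.

\begin{prop}\label{prop:diagonal}
    For every positive probability measure~$\pi$ on $\Ed\times\Om$,
    \[
        \sum_{e\in\Ed}\sum_{\om\in\Om}\pi(e,\om)\,C_\pi(e,\om)
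        \leq B.
    \]
\end{prop}

\begin{proof}
Grouped by vertices, the first and third terms of~\eqref{eqn:cost}
contribute
\[
    \sum_{v\in V}p_v\sum_{\om\in\Om}\mu_v(\om)\,\E_U\,d(Z_v,D_v).
\]
When $\om$ has law~$\mu_v$, the point $Z_v$ is uniformly distributed,
by Proposition~\ref{prop:rounding}(ii). So by
Proposition~\ref{prop:concentration} this contribution is at most
$\sqrt{2N\log(1/\delta)}$.

For the middle term, we insert $q_j^{\nu_e}(\om)$
in~\eqref{eqn:middle}, where $e=uv$, and use the triangle inequality.
By Proposition~\ref{prop:rounding}(iii), the contribution is at most
\[
    \sum_{v\in V}p_v\sum_{e\ni v}\frac{p_e}{p_v}
        \sqrt{(N/2)\,H(\nu_e\,|\,\mu_v)}.
\]
If $v\in e$ then $\nu_e\leq(p_v/p_e)\mu_v$, and so
$H(\nu_e\,|\,\mu_v)\leq\log(p_v/p_e)$. For fixed~$v$, the numbers
$p_e/p_v$ form a probability vector with at most~$\Delta$ entries.
Therefore
\[
    \sum_{e\ni v}\frac{p_e}{p_v}\sqrt{\log\frac{p_v}{p_e}}
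    \leq\Big(\sum_{e\ni v}\frac{p_e}{p_v}\log\frac{p_v}{p_e}\Big)^{1/2}
    \leq\sqrt{\log\Delta}.
\]
Thus the middle term contributes at most $\sqrt{2N\log\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Let $0<\eta<1$, and let $\pi_0$ be the uniform probability measure on
$\Ed\times\Om$. For an arbitrary probability measure~$\pi$ on
$\Ed\times\Om$, the measure $\pi':=(1-\eta)\pi+\eta\pi_0$ is
positive, and $c_\pi:=C_{\pi'}$ is continuous in~$\pi$. Since costs
are nonnegative and $\pi\leq\pi'/(1-\eta)$,
Proposition~\ref{prop:diagonal} shows that
\[
    \sum_{e,\om}\pi(e,\om)\,c_\pi(e,\om)\leq\frac{B}{1-\eta}.
\]
By Proposition~\ref{prop:fan}, we can fix $\pi$ so that
\begin{equation}\label{eqn:everyseed}
    C_{\pi'}(e,\om)\leq\frac{B}{1-\eta}
    \qquad\text{for all $e\in\Ed$ and all $\om\in\Om$}.
\end{equation}

It remains to remove the expectation over~$U$. Let $\mu_v$ be the
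measures determined by~$\pi'$, and choose $\om$ \emph{uniformly} at
random in~$\Om$. By Proposition~\ref{prop:rounding}(i), for each $v$
and~$j$ the probability that $q_j^{\mu_v}(\om)\notin\{0,1\}$ is at
most~$1/n$. As $n>N|V|$, there is a seed~$\om$ for which all of these
numbers are $0$ or~$1$. For this seed the points $Z_v$ do not depend
on~$U$. Let $g(v)$ be a point of $D_v$ nearest to~$Z_v$.
By~\eqref{eqn:cost}, \eqref{eqn:everyseed} and the triangle
inequality, $d(g(u),g(v))\leq B/(1-\eta)$ for every edge~$uv$.
Distances are integers, so the theorem follows on taking $\eta$ small
enough.
\end{proof}

We stress that the size of~$G$ enters only through the number~$n$,
and that none of the estimates involves~$n$.

\begin{exa}\label{exa:star}
The term $\sqrt{N\log\Delta}$ is needed even when $G$ is a star and
$\delta=1/12$. Let $\Delta=2^m$ with $1\leq m\leq N$. Take $m$
disjoint blocks of $\ell=\lfloor N/m\rfloor$ coordinates each, and
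let $X_1(z),\ldots,X_m(z)$ be the sums of the coordinates of
$z\in Q_N$ over these blocks. For uniform~$z$ we have $\E X_a^2=\ell$
and $\E X_a^4\leq3\ell^2$, so $\E|X_a|\geq\sqrt{\ell/3}$. By the
Paley--Zygmund inequality, the set
\[
    \Big\{z\in Q_N:\ \sum_{a=1}^m|X_a(z)|\geq m\sqrt{\ell/12}\Big\}
\]
has density at least~$1/12$. Assign it to the center of the star.
Index the leaves by $\tau\in Q_m$, and assign to the leaf~$\tau$ the
set $\{z:\sum_a\tau_aX_a(z)\leq0\}$, which has density at
least~$1/2$. Whichever point~$z$ is chosen at the center, consider a
leaf with $\tau_aX_a(z)=|X_a(z)|$ for all~$a$. Every point of its set
is at distance at least
$\frac12m\sqrt{\ell/12}\geq\sqrt{mN/96}$ from~$z$.
\end{exa}

\section{Cubes in dense sets}
\label{sec:upper}

We now apply the selection theorem to the graph of the $k$-cube, with
the sets $D_v$ taken to be reflections of a single set.

\begin{thm}\label{thm:upper}
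    Let $k\geq2$ and $\e,\delta\in(0,1]$, and suppose that
    \[
        N\geq144\,\e^{-2}k^2\log(k/\delta).
    \]
    Then for every $D\subset Q_N$ of density at least~$\delta$ there
    is a map $f:Q_k\to D$ of distortion at most $1+\e$.
\end{thm}

\begin{proof}
Let $\ell=\lfloor N/k\rfloor\geq N/(2k)$, and choose disjoint sets
$I_1,\ldots,I_k\subset\{1,\ldots,N\}$ of size~$\ell$. For $x\in Q_k$,
let $\tau_x:Q_N\to Q_N$ be the map that multiplies the coordinates
in~$I_i$ by~$x_i$, for each~$i$, and fixes the remaining coordinates.
Each $\tau_x$ is an isometry equal to its own inverse, and
\begin{equation}\label{eqn:affine}
    d(\tau_xz,\tau_yz)=\ell\,d(x,y)
    \qquad\text{for all $z\in Q_N$}.
\end{equation}

Join two points of $Q_k$ by an edge when they are at distance~$1$.
This graph has degree~$k$. Theorem~\ref{thm:selection}, applied to
the sets $D_x:=\tau_x(D)$, yields points $g(x)\in\tau_x(D)$ such
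that, after summing along shortest paths,
\[
    d(g(x),g(y))\leq B\,d(x,y)
    \qquad\text{for all $x,y\in Q_k$}.
\]
Here, by our hypothesis on~$N$,
\[
    B\leq2\sqrt{N\log(k/\delta)}\leq\frac{\e N}{6k}\leq\frac{\e\ell}{3}.
\]
Define $f(x):=\tau_xg(x)$. Then $f(x)\in D$. Comparing $f(y)$ with
$\tau_yg(x)$ and using~\eqref{eqn:affine}, we find that
\[
    \big|d(f(x),f(y))-\ell\,d(x,y)\big|
    \leq d(\tau_yg(x),\tau_yg(y))
    \leq\frac{\e\ell}{3}\,d(x,y).
\]
Hence the distortion of~$f$ is at most
$(1+\e/3)/(1-\e/3)\leq1+\e$.
\end{proof}

Since $\delta$ may be exponentially small, the theorem also applies
in the range that is usual in metric Ramsey theory.

\begin{cor}\label{cor:sparse}
    Let $N\geq2$ and $\e,\gamma\in(0,1]$. Every $D\subset Q_N$ with
    $|D|\geq2^{(1-\gamma)N}$ contains a copy of~$Q_k$ with
    distortion at most $1+\e$, for each integer~$k$ such that
    \[
        2\leq k\leq\frac{\e}{17}
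        \min\Big\{\gamma^{-1/2},\ \sqrt{N/\log N}\Big\}.
    \]
\end{cor}

\begin{proof}
With $\delta=2^{-\gamma N}$ we have
$\log(k/\delta)\leq\log N+\gamma N$, and so
$144\,\e^{-2}k^2\log(k/\delta)\leq(288/289)N$.
\end{proof}

\section{Dense sets without cubes}
\label{sec:lower}

In this section we show that the power of~$k$ in
Theorem~\ref{thm:upper} is optimal, even if the distortion is allowed
to be a large constant and the density is close to~$1$.

\begin{thm}\label{thm:lower}
    For each $K\geq1$ there are constants $c>0$ and~$k_0$ with the
    following property. If $k\geq k_0$ and $N\leq ck^2/\log k$, then
    some set $D\subset Q_N$ of density at least $1-2/k$ contains no
    image of a map $f:Q_k\to Q_N$ of distortion at most~$K$.
\end{thm}

For each possible edge length~$L$ we shall project $Q_N$ linearly
into~$\R^r$, where $r$ is of order $L\log k$, and delete the points
that land near a translate of a lattice. The dimension~$r$ is large
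enough that the projection of every embedded cube is nearly linear on
some box, in a sense made precise below. It is also small compared
with~$k$, and this will let us steer the cube onto the lattice.

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_\hs$ and
$\|\cdot\|_\op$ for the Hilbert--Schmidt and operator norms. The
$i$th column of a matrix~$S$ is denoted by~$S_i$. Fix $K\geq1$, and
set
\[
    \kappa:=\frac{16^{1-2K}}{4K},\qquad
    \eta:=\frac1{1600},\qquad A:=480.
\]
Choose $\sigma\in(0,\kappa/2]$ so small that
\begin{equation}\label{eqn:sigma}
    2\sqrt\sigma+\Big(\frac{2000\,\sigma}{\eta^2\kappa}\Big)^{1/2}
    \leq\frac1{20},
\end{equation}
and let $\rho:=\sigma^2/10$. These constants depend only on~$K$.

\subsection{Linear approximation of an embedded cube}

Suppose $f:Q_k\to Q_N$ satisfies~\eqref{eqn:distortion}. We may take
$L$ to be the greatest length of the image of an edge, so that $L$ is
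a positive integer. For $\theta\in[-1,1]^k$, let $\E_\theta$ denote
expectation over a random $x\in Q_k$ with independent coordinates of
means $\theta_1,\ldots,\theta_k$. The formula
$f(\theta):=\E_\theta f(x)$ extends $f$ to a multilinear map from
$[-1,1]^k$ to~$\R^N$. Let $J(\theta)$ be its Jacobian matrix, with
columns $\partial_if(\theta)$.

For $x\in Q_k$, the vector $\partial_if(x)$ lies in $\{0,\pm1\}^N$
and has at most~$L$ nonzero entries. Since
$\partial_if(\theta)=\E_\theta\,\partial_if(x)$, we have for
all~$\theta$
\begin{equation}\label{eqn:columns}
    \|\partial_if(\theta)\|_1\leq L,\qquad
    \|\partial_if(\theta)\|_\infty\leq1,\qquad
    \Lambda(\theta):=\|J(\theta)\|_\hs^2\leq kL.
\end{equation}

\begin{defn}\label{def:skeleton}
    Let $\Sk_L$ be the set of $N\times k$ matrices~$S$, with entries
    in $\sigma\Z\cap[-1,1]$, such that each column has $\ell^1$ norm
    at most~$L$, each row has $\ell^1$ norm at most $2/\sigma$, and
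    $\|S\|_\hs^2\geq\kappa kL$.
\end{defn}

Each column of such a matrix is a sum of at most $L/\sigma$ vectors
of the form $\pm\sigma e_j$. This observation and Schur's test give
\begin{equation}\label{eqn:count}
    |\Sk_L|\leq(2N+1)^{kL/\sigma},
    \qquad\text{and}\qquad
    \|S\|_\op^2\leq2L/\sigma\quad\text{for $S\in\Sk_L$}.
\end{equation}

\begin{prop}\label{prop:linear}
    There are $S\in\Sk_L$ and $\theta^0\in\R^k$ with
    $\|\theta^0\|_\infty\leq1/2-\rho$ such that
    \[
        \|J(\theta)-S\|_\hs^2\leq5\sigma kL
        \qquad\text{whenever $\|\theta-\theta^0\|_\infty\leq\rho$}.
    \]
\end{prop}

\begin{proof}
Let $w_t$ be the sum of the squared norms of the Fourier--Walsh
coefficients of~$f$ of degree~$t$. With $x$ uniform in~$Q_k$, we have
\[
    \sum_tt\,w_t=\E\,\Lambda(x)\leq kL,
    \qquad
    \sum_{t\ {\rm odd}}w_t=\E\,d(f(x),f(-x))\geq\frac{kL}{K}.
\]
Hence $\sum_{1\leq t\leq2K}w_t\geq kL/(2K)$, and so
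\[
    \E\,\Lambda(x/4)=\sum_tt\,16^{1-t}w_t\geq2\kappa kL.
\]
Start from a point $x/4$ at which $\Lambda\geq2\kappa kL$. As long as
it is possible to increase $\Lambda$ by more than $\sigma kL$ by a
move of $\ell^\infty$ length at most~$\rho$, make such a move. By
\eqref{eqn:columns} there are at most $1/\sigma$ moves, and
$(1/\sigma+1)\rho\leq1/4$. We therefore stop at a point~$\theta^0$
with $\|\theta^0\|_\infty\leq1/2-\rho$ and
$\Lambda(\theta^0)\geq2\kappa kL$, such that
\begin{equation}\label{eqn:nearmax}
    \Lambda(\theta)\leq\Lambda(\theta^0)+\sigma kL
    \qquad\text{whenever $\|\theta-\theta^0\|_\infty\leq\rho$}.
\end{equation}

For $\|\theta\|_\infty\leq1/2$, put
$\xi_i(x,\theta):=x_i/(1+x_i\theta_i)$. Differentiation of the
product measure gives $\partial_if(\theta)=\E_\theta[\xi_if(x)]$. The
functions $\xi_i$ are orthogonal under~$\E_\theta$, with
$|\xi_i|\leq2$ and $\E_\theta\xi_i^2\leq4/3$. By Bessel's inequality,
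each row of $J(\theta)$ has squared Euclidean norm at most~$4/3$.

Let $S$ be obtained by rounding each entry of $J(\theta^0)$ towards
zero to a multiple of~$\sigma$. Each entry of~$S$ satisfies
$|S_{ji}|\leq S_{ji}^2/\sigma$, so the rows of~$S$ have $\ell^1$ norm
at most $2/\sigma$. Rounding an entry~$a$ lowers its square by at
most $2\sigma|a|$. Thus by~\eqref{eqn:columns},
\begin{equation}\label{eqn:rounded}
    \langle S,J(\theta^0)\rangle\geq\|S\|_\hs^2
    \geq\Lambda(\theta^0)-2\sigma kL\geq\kappa kL,
\end{equation}
and $S\in\Sk_L$.

Now let $\|\theta-\theta^0\|_\infty\leq\rho$. We have
$\langle S,J(\theta)\rangle=\E_\theta\Phi(x,\theta)$, where
$\Phi(x,\theta):=\langle S\xi(x,\theta),f(x)\rangle$. Changing the
sign of~$x_i$ changes $\xi_i$ by at most~$3$, and changes at most~$L$
coordinates of $f(x)$. As $\|S\xi\|_\infty\leq4/\sigma$, it changes
$\Phi$ by at most $3L+8L/\sigma\leq11L/\sigma$. Replacing $\theta$
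by~$\theta^0$ changes each $\xi_i$ by at most~$4\rho$, and so changes
$\Phi$ by at most $4\rho kL$. Finally, the product measures with
means $\theta$ and~$\theta^0$ can be coupled so that the expected
Hamming distance is at most $\rho k/2$. Therefore
\[
    |\langle S,J(\theta)\rangle-\langle S,J(\theta^0)\rangle|
    \leq\frac{11L}{\sigma}\cdot\frac{\rho k}{2}+4\rho kL
    \leq\sigma kL.
\]
Together with~\eqref{eqn:nearmax} and~\eqref{eqn:rounded}, this gives
\begin{align*}
    \|J(\theta)-S\|_\hs^2
    &=\Lambda(\theta)-2\langle S,J(\theta)\rangle+\|S\|_\hs^2\\
    &\leq\Lambda(\theta^0)-\|S\|_\hs^2+3\sigma kL
    \leq5\sigma kL.\qedhere
\end{align*}
\end{proof}

\subsection{A projection that serves all cubes}

Part~(i) of the next proposition is a standard estimate from
compressed sensing~\cite{CRT}. The facts about Gaussian vectors and
matrices that we quote in the proof can be found
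in~\cite[Chapters~2--7]{V}.

\begin{prop}\label{prop:projection}
    There are constants $C_0\geq2$ and $c_0>0$, depending only
    on~$K$, with the following property. Let $k\geq3$, $N\leq k^2$
    and $L\geq1$, and suppose that
    $r:=\lceil C_0L\log k\rceil\leq c_0k$. Then there is an
    $r\times N$ matrix~$P$ such that
    \begin{enumerate}
        \item[\textup{(i)}] $|Pv|^2\leq72\,r\,(|v|^2+\sigma L)$ for
            all $v\in\R^N$ with $\|v\|_1\leq2L$, and

        \item[\textup{(ii)}] for each $S\in\Sk_L$ there is an
            $r\times k$ matrix~$M$ with
            $\|PS-M\|_\hs^2\leq\sigma rkL$ and, writing
            $T=\|S\|_\hs^2$,
            \begin{equation}\label{eqn:good}
                \|MM^*-TI\|_\op\leq\sigma T,
                \qquad
                \max_i|M_i|^2\leq2rL.
            \end{equation}
    \end{enumerate}
\end{prop}

\begin{proof}
Let $P$ have independent standard Gaussian entries. We show that each
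of the two properties fails with probability at most~$1/4$, provided
$C_0$ is large and $c_0$ is small.

(i) Let $s=\lceil L/\sigma\rceil$; we may assume that $s\leq r$. The
submatrix formed by at most~$s$ given columns of~$P$ has operator
norm at most $\sqrt r+\sqrt s+t$, except with probability
$2e^{-t^2/2}$. Take $t=\sqrt r$, and note that
$2N^se^{-r/2}\leq1/4$ when $C_0$ is large. Thus, with probability at
least~$3/4$, we have $|Pv|\leq3\sqrt r\,|v|$ for all~$v$ with at
most~$s$ nonzero entries. Given any~$v$, sort its entries by
decreasing absolute value and split it into consecutive pieces
$v^{(1)},v^{(2)},\ldots$ of $s$ entries each, the last possibly
shorter. Then $|v^{(l+1)}|\leq\|v^{(l)}\|_1/\sqrt s$, so
$|Pv|\leq3\sqrt r\,(|v|+\|v\|_1/\sqrt s)$. This implies~(i).

(ii) Fix $S\in\Sk_L$, and let $\mathcal G_S$ be the closed set of
matrices~$P'$ for which $M=P'S$ satisfies~\eqref{eqn:good}. We claim
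that $P\in\mathcal G_S$ with probability at least~$1/2$. For a unit
vector $y\in\R^r$, the quantity $|S^*P^*y|^2$ is a weighted sum of
squares of independent standard Gaussians. The weights add up to
$T\geq\kappa kL$, and by~\eqref{eqn:count} each is at most
$2L/\sigma$. By Bernstein's inequality, $|S^*P^*y|^2$ differs
from~$T$ by more than $\sigma T/2$ with probability at most
$2\exp(-c_1\kappa\sigma^3k)$, where $c_1>0$ is an absolute constant.
The unit sphere of~$\R^r$ has a $\frac14$-net with at most~$9^r$
points, and the norm of a symmetric matrix is at most twice the
largest absolute value of its quadratic form on this net. So the
first condition in~\eqref{eqn:good} fails with probability at
most~$1/4$ when $c_0$ is small. Since $|S_i|^2\leq L$, the tail bound
for the $\chi^2$ distribution shows that the second condition fails
with probability at most $ke^{-r/7}\leq1/4$. This proves the claim.

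By the Gaussian isoperimetric inequality, the Hilbert--Schmidt
distance from $P$ to~$\mathcal G_S$ exceeds~$t$ with probability at
most $e^{-t^2/2}$. Take $t^2=8\sigma^{-1}kL\log k$.
By~\eqref{eqn:count} we have $|\Sk_L|\leq k^{3kL/\sigma}$. Hence,
with probability at least~$3/4$, for every $S\in\Sk_L$ there is a
$P'\in\mathcal G_S$ with $\|P-P'\|_\hs\leq t$. For $M=P'S$ we then
have
\[
    \|PS-M\|_\hs^2\leq t^2\|S\|_\op^2
    \leq16\sigma^{-2}kL^2\log k\leq\sigma rkL,
\]
as long as $C_0\geq16\sigma^{-3}$.
\end{proof}

\subsection{Steering onto a lattice}

After decreasing $c_0$, we may assume that
\begin{equation}\label{eqn:czero}
    24A^2c_0\leq\sigma\rho^2\kappa^3.
\end{equation}

\begin{prop}\label{prop:steering}
    Let $k$, $N$, $L$, $r$ and~$P$ be as in
    Proposition~\ref{prop:projection}, and let $R:=A\sqrt{kL}$. If
    $f:Q_k\to Q_N$ satisfies~\eqref{eqn:distortion}, then for every
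    $b\in\R^r$ there is an $x\in Q_k$ such that
    \[
        \dist\big(Pf(x)-b,\ R\Z^r\big)\leq R\sqrt r/10,
    \]
    where $\dist$ denotes Euclidean distance.
\end{prop}

\begin{proof}
Take $S$ and~$\theta^0$ from Proposition~\ref{prop:linear}, and then
$M$ and~$T$ from Proposition~\ref{prop:projection}(ii). Note that
$\|M\|_\op^2\leq2T$ and $T\geq\kappa kL$. Let
\[
    u(\theta):=Pf(\theta)-M(\theta-\theta^0).
\]
The Jacobian matrix of~$u$ is $Du=P(J-S)+(PS-M)$, and the columns of
$J-S$ have $\ell^1$ norm at most~$2L$. So whenever
$\|\theta-\theta^0\|_\infty\leq\rho$, the two propositions give
\begin{equation}\label{eqn:Du}
    \|Du(\theta)\|_\hs^2
    \leq2\cdot72\,r\,(5\sigma kL+\sigma kL)+2\sigma rkL
    \leq1000\,\sigma rkL.
\end{equation}

We now construct a random~$\theta$ for which $M(\theta-\theta^0)$ is
close to a prescribed translate of $R\Z^r$, while $u(\theta)$ is
nearly constant. Let $\psi:\R\to\R$ be the continuous function that
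vanishes on $[0,1-\eta]$, is linear on $[1-\eta,1]$, and satisfies
$\psi(t+1)=\psi(t)+1$. Its Lipschitz constant is~$1/\eta$. Let
$s\in\R^r$ be a parameter, let $W$ be uniformly distributed in
$[0,1]^r$, and define a random vector $Y\in\R^r$ by
\[
    Y_a:=R\,\big(s_a+\psi(W_a-s_a-\eta/2)\big),
    \qquad a=1,\ldots,r.
\]
Since $\int_0^1\psi(w-t)\,dw=\eta/2-t$ for all~$t$, the independent
variables $Y_a$ have mean zero. Each ranges over an interval of
length~$R$, so $|Y_a|\leq R$. Also $Y_a-Rs_a\in R\Z$ except with
probability~$\eta$, and therefore
\begin{equation}\label{eqn:errone}
    \E\,\dist(Y-Rs,R\Z^r)^2\leq\eta R^2r.
\end{equation}
Let $\chi:\R^k\to[-\rho,\rho]^k$ be the map that truncates each
coordinate to $[-\rho,\rho]$, and set
\[
    h:=M^*Y/T,\qquad\theta:=\theta^0+\chi(h).
\]
Given~$\theta$, let $x\in Q_k$ be drawn from the product measure with
mean~$\theta$. There are three further errors to estimate.

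\medskip
\noindent\textbf{The linear part.} By~\eqref{eqn:good},
$|Mh-Y|\leq\sigma R\sqrt r$. Moreover,
\[
    \E h_i^4\leq3R^4|M_i|^4/T^4\leq12R^4r^2L^2/T^4,
\]
and $|h-\chi(h)|^2\leq\rho^{-2}\sum_ih_i^4$.
Using~\eqref{eqn:czero}, we obtain
\[
    \E\,|M(h-\chi(h))|^2
    \leq\frac{24\,kR^4r^2L^2}{\rho^2T^3}
    \leq\frac{24A^2}{\rho^2\kappa^3}\cdot\frac rk\cdot R^2r
    \leq\sigma R^2r.
\]
It follows that
\begin{equation}\label{eqn:errtwo}
    \E\,|M(\theta-\theta^0)-Y|^2\leq4\sigma R^2r.
\end{equation}

\noindent\textbf{The nonlinear part.} Let $m(s):=\E\,u(\theta)$. The
map $W\mapsto\theta$ has Euclidean Lipschitz constant at most
$(R/\eta)\sqrt{2/T}$, and takes values in the box
where~\eqref{eqn:Du} holds. Lebesgue measure on $[0,1]^r$ satisfies
the Poincar\'e inequality
${\rm Var}\,\varphi\leq\E|\nabla\varphi|^2$. Applying it to each
coordinate of~$u(\theta)$, we get
\begin{equation}\label{eqn:errthree}
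    \E\,|u(\theta)-m(s)|^2
    \leq\frac{2R^2}{\eta^2T}\cdot1000\,\sigma rkL
    \leq\frac{2000\,\sigma}{\eta^2\kappa}\,R^2r.
\end{equation}

\noindent\textbf{The passage to a vertex.} By the Efron--Stein
inequality \cite[Section~3.1]{BLM} and
Proposition~\ref{prop:projection}(i), for each~$\theta$,
\begin{equation}\label{eqn:errfour}
    \E_\theta|Pf(x)-Pf(\theta)|^2
    \leq\sum_{i=1}^k\E_\theta|P\partial_if(x)|^2
    \leq144\,rkL=\frac{144}{A^2}\,R^2r.
\end{equation}

These estimates hold for every~$s$. The function $m$ is continuous
and bounded on~$\R^r$, so by Brouwer's theorem the map
$s\mapsto(b-m(s))/R$ has a fixed point. For this~$s$ we have
$b=Rs+m(s)$, and hence
\begin{align*}
    Pf(x)-b
    &=\big(Y-Rs\big)+\big(M(\theta-\theta^0)-Y\big)\\
    &\qquad+\big(u(\theta)-m(s)\big)+\big(Pf(x)-Pf(\theta)\big).
\end{align*}
By \eqref{eqn:errone}--\eqref{eqn:errfour}, the triangle inequality
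in~$L^2$ and~\eqref{eqn:sigma},
\[
    \big(\E\,\dist(Pf(x)-b,R\Z^r)^2\big)^{1/2}
    \leq\Big(\frac1{40}+\frac1{20}+\frac1{40}\Big)R\sqrt r
    =\frac{R\sqrt r}{10}.
\]
In particular some $x\in Q_k$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c:=\min\{1,\,c_0/(2C_0K)\}$ and $k_0:=\max\{3,\,2/c_0\}$, and
suppose that $k\geq k_0$ and $N\leq ck^2/\log k$. For each integer
$L$ with $1\leq L\leq KN/k$ we have
$r=\lceil C_0L\log k\rceil\leq c_0k$. Let $P$ and~$R$ be as in
Proposition~\ref{prop:steering}, and for $b\in\R^r$ let
\[
    H_L(b):=\big\{z\in Q_N:\ \dist(Pz-b,R\Z^r)\leq R\sqrt r/10\big\}.
\]
If $b$ is uniform in $[0,R)^r$, then the probability that a given~$z$
lies in $H_L(b)$ is at most the volume of a ball of radius
$\sqrt r/10$ in~$\R^r$. This volume is at most
$(\sqrt{2\pi e}/10)^r\leq2^{-r}\leq k^{-L}$. So we can choose $b_L$
such that $H_L(b_L)$ has density at most~$k^{-L}$. The set
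\[
    D:=Q_N\setminus\bigcup_{1\leq L\leq KN/k}H_L(b_L)
\]
has density at least $1-1/(k-1)\geq1-2/k$.

If $f:Q_k\to Q_N$ has distortion at most~$K$, then it
satisfies~\eqref{eqn:distortion} for some positive integer~$L$.
Applying~\eqref{eqn:distortion} to a pair of opposite vertices shows
that $L\leq KN/k$. By Proposition~\ref{prop:steering} the image
of~$f$ meets $H_L(b_L)$, so it is not contained in~$D$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together determine the
growth exponent.

\begin{cor}\label{cor:exponent}
    For every $K>1$ and every $\delta\in(0,1)$,
    \[
        \lim_{k\to\infty}\frac{\log\Emb(K,\delta,k)}{\log k}=2.
    \]
\end{cor}

\end{document}
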